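\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\cH}{\overline{\mathbb H}}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\la}{\lambda}
\newcommand{\va}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\bf Proof}\ \ }
\newcommand{\epf}{\qed\medskip}

\begin{document}
\title{The phases of SLE driven by an arbitrary L\'evy process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every L\'evy driving process and every point of the closed upper half plane, we decide whether the Loewner evolution swallows the point with probability zero, one, or strictly in between. Two criteria govern the answer. The first is an integral test on the diffusion coefficient $\kappa$ and the small jumps. It reduces to $\kappa>4$ except at $\kappa=4$, where both outcomes occur. The second is recurrence of the driving process. We also obtain the Laplace transform of the swallowing time of a real point in closed form. An example with $\kappa=4$ whose cluster has interior points disproves the tree conjecture of Guan and Winkel at the critical value.\\[10pt]
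\emph{AMS subject classifications: 60J67, 60G51, 60H10, 60J45.}
\end{abstract}

\section{Introduction}

A \emph{Loewner evolution} encodes growing compact subsets of the closed upper half plane $\cH$ by a c\`adl\`ag function $U$ with $U_0=0$, through the equation
\begin{equation}\label{leq}
\partial_tg_t(z)=\frac2{g_t(z)-U_t},\qquad g_0(z)=z .
\end{equation}
The solution has a lifetime $\zeta(z)$, and $K_t=\{z\in\cH:\zeta(z)\le t\}$ is the \emph{cluster}. We call $z$ \emph{swallowed} if $\zeta(z)<\infty$. For random $U$ we put $p(z)=\bP(\zeta(z)<\infty)$.

Schramm's $SLE_\kappa$ \cite{Sch} is driven by $\sqrt\kappa B$, for a Brownian motion $B$. In that case $p\equiv1$ when $\kappa>4$, and $p\equiv0$ when $0<\kappa\le4$ \cite{RS}. Rushkin et al.\ \cite{RUS} added an independent symmetric $\alpha$-stable process and found a second transition, at $\alpha=1$. Guan and Winkel \cite[Theorem 1.1]{GW} proved the resulting phase diagram on all of $\cH\setminus\{0\}$: $p\equiv0$ if $\kappa\le4$; $p\equiv1$ if $\kappa>4$ and $\alpha\ge1$; and $0<p<1$ if $\kappa>4$ and $\alpha<1$. They also treated truncated stable processes plus compound Poisson processes, and suggested that the second transition reflects recurrence versus transience.

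The regularity of the cluster was later studied by Chen and Rohde \cite{CR} and Guan \cite{G} for stable jumps, and by Peltola and Schreuder \cite{PS} for general L\'evy processes. As far as we know, the phase diagram has so far been established only for special drivers. Here we determine it in general.

Let $U$ be a L\'evy process with diffusion component $\sqrt\kappa B$ and L\'evy measure $\Pi$. Define
\begin{equation}\label{test}
\kappa(r)=\kappa+\int_{|u|\le r}u^2\,\Pi(du),\qquad
I=\int_0^1\exp\left(\int_r^1\frac{4\,ds}{s\,\kappa(s)}\right)dr ,
\end{equation}
with $1/0=\infty$. Then $I<\infty$ if $\kappa>4$, and $I=\infty$ if $\kappa<4$.

\begin{theorem}\label{thm1}
Let $U$ be a L\'evy process with $\kappa>0$ or $\Pi(\R)=\infty$, and let $z\in\cH\setminus\{0\}$. Then
\begin{enumerate}
\item[\rm(i)] if $I=\infty$, we have $p(z)=0$;
\item[\rm(ii)] if $I<\infty$ and $U$ is recurrent, we have $p(z)=1$;
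\item[\rm(iii)] if $I<\infty$ and $U$ is transient, we have $\lim_{w\to0}p(w)=1$ and $0<p(z)<1$, with two exceptions. If $U$ has no positive jumps and $U_t\to+\infty$, then $p=1$ on $(0,\infty)$. If $U$ has no negative jumps and $U_t\to-\infty$, then $p=1$ on $(-\infty,0)$.
\end{enumerate}
\end{theorem}

No symmetry, moment or regularity condition is imposed. The drivers left out are piecewise linear. For them $p$ vanishes off an explicit null set, which we identify in Proposition \ref{linear}.

When points can be swallowed, the problem on the real line has an exact solution. Define $\psi$ by $\bE e^{-i\la U_t}=e^{-t\psi(\la)}$, and put
\begin{equation}\label{phi}
\Phi_q(\la)=\exp\left(\int_0^\la\frac{2\mu\,d\mu}{q+\psi(\mu)}\right),\qquad
\phi_q(\la)=\frac{\Phi_q(\la)}{q+\psi(\la)},\qquad\la>0 .
\end{equation}

\begin{theorem}\label{thm2}
If $I<\infty$, then for all $q>0$ and $x\in\R\setminus\{0\}$,
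\begin{equation}\label{laplace}
\bE\,e^{-q\zeta(x)}=\frac{\re\int_0^\infty e^{i\la x}\phi_q(\la)\,d\la}{\re\int_0^\infty\phi_q(\la)\,d\la},
\end{equation}
and the integrals converge absolutely. If $U$ is also symmetric and transient, the right-hand side with $q=0$ equals $p(x)$.
\end{theorem}

Let $m$ denote area and $K_\infty=\bigcup_tK_t$.

\begin{corollary}\label{cor}
For every L\'evy process $U$ the following hold a.s.
\begin{enumerate}
\item[\rm(i)] If $I=\infty$, then $m(K_\infty)=0$.
\item[\rm(ii)] If $I<\infty$, then $m(K_t)>0$ for all $t>0$. Moreover $m(\bH\setminus K_\infty)$ is zero if $U$ is recurrent, and positive if $U$ is transient.
\end{enumerate}
\end{corollary}

At $\kappa=4$ we have $I=\infty$ whenever $\int_{|u|<1}u^2\log(1/|u|)\Pi(du)<\infty$. This covers stable jumps, so Theorem \ref{thm1} contains the phase diagram of \cite{GW}. In general, however, small jumps can change the phase. Conjecture 1(i) of \cite{GW} asserts that for every L\'evy driver with $\kappa\le4$, any two points of $K_t\cup\R$ are joined by a unique simple path in that set. This is false at $\kappa=4$.

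\begin{theorem}\label{thm3}
Let $U$ be the symmetric L\'evy process with $\kappa=4$ and
\[
\Pi(du)=\frac{c\,1_{\{|u|<1/2\}}}{2|u|^3\log^2(1/|u|)}\,du .
\]
If $0<c\le4$, then $m(K_\infty)=0$ a.s. If $c>4$, then each $z\in\bH$ is a.s.\ swallowed together with an open disc around it, and a.s.\ $K_t$ has interior points for all $t>0$.
\end{theorem}

We do not decide the tree conjecture for $\kappa<4$. Nor do we decide whether, in case (ii) of Theorem \ref{thm1}, all points are swallowed on a single event of probability one, as is expected in \cite{GW}.

Our main tool is the holomorphic function $\int_0^\infty e^{i\la z}\phi_q(\la)d\la$, which has two precursors. For Brownian plus stable drivers, Rushkin et al.\ \cite[(36)--(37)]{RUS} solved the generator equation on $\R$ by Fourier transform. They found $\phi_0$ and, without full proof, the corresponding formula for $p(x)$. If $U$ has no positive jumps and $x>0$, then $g_t(x)-U_t$ is a time-changed branching process with immigration. For such processes, Laplace analogues of \eqref{test} and \eqref{laplace} are due to Foucart and Uribe Bravo \cite{FU} and to Duhalde, Foucart and Ma \cite{DFM}, the latter following Shiga \cite{Shi}. The new ingredients are an identity valid in the whole half plane for two-sided jumps, and an energy inequality that detects recurrence without symmetry. For $\kappa<4$ we keep from \cite{GW} the idea of escaping through a wedge, and we borrow from Nourdin and Simon \cite{NS} the device of moving jump times.

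Section 2 introduces the Bessel-type process and the holomorphic test functions. Section 3 treats real starting points when $I<\infty$. Section 4 treats the half plane and completes the proofs of Theorems \ref{thm1} and \ref{thm2}. Section 5 concerns the cluster and contains the proofs of Corollary \ref{cor} and Theorem \ref{thm3}.

\section{Preliminaries}

\subsection{L\'evy processes and their exponents}

For some $b\in\R$,
\[
\psi(\la)=\frac\kappa2\la^2+ib\la+\int\left(1-e^{-i\la u}-i\la u1_{\{|u|\le1\}}\right)\Pi(du).
\]
Thus $\re\psi(\la)\ge\kappa\la^2/2$, and $|q+\psi|\ge|\psi|$ for $q\ge0$. The Chung--Fuchs criterion \cite[Theorem 37.5]{Sato} states that $U$ is transient if and only if
\begin{equation}\label{CF}
J_q:=\int_0^1\re\frac1{q+\psi(\la)}\,d\la\quad\text{stays bounded as }q\downarrow0 .
\end{equation}
If $\bE U_1$ exists in $[-\infty,\infty]$, then $U_t/t\to\bE U_1$ a.s., and $U$ is recurrent when $\bE U_1=0$ \cite[Section 36]{Sato}.

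\begin{lemma}\label{exponent}
The function $R(\la)=\psi(\la)-\kappa(1/\la)\la^2/2$ satisfies $\int_1^\infty|R(\la)|\la^{-3}d\la<\infty$.
\end{lemma}
\pf For $\la\ge1$, Taylor's formula on $\{|u|\le1/\la\}$ and the triangle inequality elsewhere give
\[
|R(\la)|\le|b|\la+2\Pi(|u|>1)+3\int_{|u|\le1}\left(|\la u|^3\wedge|\la u|\right)\Pi(du).
\]
Now use $\int_0^\infty(|\la u|^3\wedge|\la u|)\la^{-3}d\la=2u^2$.\epf

\subsection{Bessel-type processes and exit times}

Write $z=x+iy$ and $h_t=g_t(z)-U_t=x_t+iy_t$. This is a strong Markov process, with law $P_z$, which satisfies
\begin{equation}\label{sde}
dx_t=\frac{2x_t}{|h_t|^2}\,dt-dU_t,\qquad dy_t=-\frac{2y_t}{|h_t|^2}\,dt
\end{equation}
up to $\zeta$. In particular $y_t$ is non-increasing, and $y_t^2$ decreases at rate at most $4$. The generator is $A=2|z|^{-2}(x\partial_x-y\partial_y)+L$, where
\[
Lf(z)=\frac\kappa2\partial_x^2f(z)-b\,\partial_xf(z)+\int\left(f(z-u)-f(z)+u1_{\{|u|\le1\}}\partial_xf(z)\right)\Pi(du).
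\]
For holomorphic $F$ this reads $AF=2F'/z+LF$. Note that $Le^{i\la z}=-\psi(\la)e^{i\la z}$.

The drift is bounded away from the origin and $U$ has left limits, so $h_{\zeta-}$ exists on $\{\zeta<\infty\}$. Either $h_{\zeta-}=0$, or $h_{\zeta-}=\Delta U_\zeta\ne0$. We call the second alternative a \emph{direct jump}. It requires a real starting point, and we then set $h_\zeta=0$. Let $\tau_\delta=\inf\{t:|h_t|\le\delta\}$. In all cases $\tau_\delta\uparrow\zeta$ as $\delta\downarrow0$, and $|h_{\tau_\delta}|\le\delta$ on $\{\tau_\delta<\infty\}$.

\begin{lemma}\label{support}
Let $\kappa>0$. From any starting point, $h$ enters any given neighbourhood of $0$ before $\zeta$ with positive probability. From a real starting point, the same holds for any open interval on the same side of $0$.
\end{lemma}
\pf By \eqref{sde}, a $C^1$ driver can make $x_t$ follow any prescribed $C^1$ path for as long as $h_t\ne0$. For real $z$, move $x_t$ linearly into the target. For $z\in\bH$, move $x_t$ to $0$ and keep it there, so that $y_t^2$ decreases at rate $4$.

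Away from the singularity, $h$ depends continuously on the driver in the uniform norm. So it suffices that $U$ stays uniformly close to a given $C^1$ path on a bounded interval with positive probability. This happens if there is no jump above a small threshold, the compensated small jumps stay small, and $\sqrt\kappa B$ stays close to the path minus the remaining drift. These three events are independent and have positive probability.\epf

\subsection{Holomorphic test functions}

In this subsection $\kappa\ge4$ and $q>0$. The function $|\Phi_q|$ is non-decreasing, $\Phi_q(0)=1$, and $\Phi_q'=2\la\phi_q$. Put
\[
M_q=|\Phi_q(1)|\ge1,\qquad
\Phi_*(\la)=\exp\left(\int_1^\la\frac{4\,d\mu}{\mu\,\kappa(1/\mu)}\right),\qquad
F_q(z)=\int_0^\infty e^{i\la z}\phi_q(\la)\,d\la .
\]
Then $I=\int_1^\infty\Phi_*(\la)\la^{-2}d\la$, and $\Phi_*(\la)\le\la$ for $\la\ge1$.

\begin{lemma}\label{F}
\begin{enumerate}
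\item[\rm(1)] The limit $c_q=\lim_{\la\to\infty}\Phi_q(\la)/\Phi_*(\la)$ exists and is non-zero. For $\la\ge1$,
\begin{equation}\label{tail}
|\phi_q(\la)|\le CM_q\Phi_*(\la)\la^{-2},
\end{equation}
where $C$ can be chosen independent of $q\le1$.
\item[\rm(2)] $F_q$ is holomorphic in $\bH$, extends continuously to $\cH\setminus\{0\}$, and is bounded outside every neighbourhood of $0$.
\item[\rm(3)] If $I<\infty$, then $F_q$ is bounded and continuous on $\cH$. If $I=\infty$, then $\re(\bar c_qF_q)$ is bounded below and tends to $+\infty$ as $z\to0$.
\end{enumerate}
\end{lemma}
\pf For $\la\ge1$,
\begin{equation}\label{diff}
\left|\frac1{q+\psi(\la)}-\frac2{\kappa(1/\la)\la^2}\right|\le\frac4{\kappa^2}\,\frac{q+|R(\la)|}{\la^4}.
\end{equation}
Multiplying by $2\la$ and integrating gives (1), by Lemma \ref{exponent}.

Now fix $q$, and let $\widetilde\phi(\la)=2\Phi_q(\la)/(\kappa(1/\la)\la^2)$. On $[1,\infty)$ we have $|\Phi_q|\le C\la$ and $|\Phi_q'|\le C$ by (1). So $\phi_q-\widetilde\phi$ is integrable there by \eqref{diff}, and $|\widetilde\phi|\le C/\la$. As $1/\kappa(1/\la)$ is bounded and monotone, the total variation of $\widetilde\phi$ on $[N,\infty)$ is at most $C/N$. Integration by parts gives
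\[
\left|\int_N^{N'}e^{i\la z}\widetilde\phi(\la)\,d\la\right|\le\frac C{N|z|},\qquad N'\ge N\ge1,\quad z\in\cH\setminus\{0\}.
\]
This proves (2). Taking $N=1\vee|z|^{-1}$, and using $|e^{i\la z}-1|\le\la|z|$ on $[1,N]$, we also get
\[
F_q(z)=\int_1^{1\vee|z|^{-1}}\widetilde\phi(\la)\,d\la+O(1)
\]
uniformly in $z$. Since $\widetilde\phi(\la)\sim(2c_q/\kappa)\Phi_*(\la)\la^{-2}$, the second assertion of (3) follows. The first follows from \eqref{tail}.\epf

\begin{lemma}\label{dynkin}
For $z\in\bH$,
\begin{equation}\label{key}
(q-L)F_q(z)=\int_0^\infty e^{i\la z}\Phi_q(\la)\,d\la=\frac{2F_q'(z)+i}z .
\end{equation}
For $z\in\cH$, $0<\delta<|z|$ and any stopping time $\tau\le\tau_\delta$,
\begin{equation}\label{dyn}
\lim_{\va\downarrow0}E_z\left[e^{-q\tau}F_q(h_\tau+i\va)\right]=F_q(z)-iE_z\int_0^\tau\frac{e^{-qt}}{h_t}\,dt .
\end{equation}
\end{lemma}
\pf The first equality in \eqref{key} is immediate. For the second, integrate by parts in $2F_q'(z)=i\int_0^\infty e^{i\la z}\Phi_q'(\la)d\la$.

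The function $F_q(\cdot+i\va)$ and its derivatives are bounded on $\cH$. By \eqref{key},
\[
(A-q)[F_q(\cdot+i\va)](z)=\frac{2i\va F_q'(z+i\va)}{z(z+i\va)}-\frac i{z+i\va}.
\]
Cauchy's estimate bounds $\va|F_q'(z+i\va)|$ by $\sup\{|F_q(w)-F_q(z)|:w\in\bH,\ |w-z|\le2\va\}$. By Lemma \ref{F}(2), this tends to $0$ boundedly on $\{|z|\ge\delta\}$. Dynkin's formula and dominated convergence now give \eqref{dyn}.\epf

When $I<\infty$, we write
\[
f_q=\re F_q,\qquad n_q=f_q(0),\qquad v_q(z)=E_z\,e^{-q\zeta}.
\]
Note that $v_q\uparrow p$ as $q\downarrow0$. Let $\mathcal P[v]$ denote the Poisson integral of the restriction of $v$ to $\R$.

\begin{proposition}\label{sandwich}
Let $I<\infty$. Then $n_q>0$ and $f_q=n_q\mathcal P[v_q]$ in $\bH$, so that $0<f_q\le n_q$ in $\bH$. Moreover
\begin{equation}\label{sand}
f_q(z)-\frac y2\le n_qv_q(z)\le f_q(z),\qquad z\in\cH\setminus\{0\}.
\end{equation}
\end{proposition}
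\pf Take real parts in \eqref{dyn} with $\tau=\tau_\delta$. By \eqref{sde}, $\re(-i/h_t)\,dt=\frac12dy_t$. Letting $\delta\downarrow0$ gives
\[
n_qv_q(z)=f_q(z)+\frac12E_z\int_0^\zeta e^{-qt}\,dy_t ,
\]
and \eqref{sand} follows. In particular $f_q=n_qv_q$ on $\R\setminus\{0\}$. Being bounded, harmonic and continuous up to the boundary, $f_q$ is the Poisson integral of these values. Finally, $yf_q(iy)\to\phi_q(0)=1/q$ as $y\to\infty$, which forces $n_q>0$.\epf

\section{$\R$-valued Bessel-type processes in the case $I<\infty$}

Throughout this section $I<\infty$, and hence $\kappa\ge4$. By \eqref{sand}, $v_q(z)\to1$ as $z\to0$ in $\cH$. Together with Lemma \ref{support}, this gives
\begin{equation}\label{pos}
\lim_{z\to0}p(z)=1,\qquad p>0\text{ on }\cH\setminus\{0\}.
\end{equation}
It remains to decide when $p=1$. For asymmetric $U$ the function $\phi_q$ is complex, so $n_q$ cannot be compared with $J_q$ term by term. The following energy inequality makes the comparison possible.

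\begin{lemma}\label{energy}
For all $q,y>0$,
\begin{equation}\label{en}
\int_0^\infty|\Phi_q(\la)|^2\,\re\frac1{q+\psi(\la)}\,e^{-2\la y}\,d\la\le n_q+\frac{3n_q^2}y .
\end{equation}
Consequently $J_q\le e^2(n_q+3n_q^2)$, and $|\Phi_q(\la)|\le10(1+\la n_q)$ for all $\la>0$.
\end{lemma}
\pf Let $G(x)=F_q(x+iy)$, $H=(q-L)G$ and $f=\re G$. The spectra of $G$ and $H$ lie in $[0,\infty)$, so $\int GH\,dx=0$. By Plancherel's theorem, $\int f\re H\,dx$ is therefore $\pi$ times the left-hand side of \eqref{en}. On the other hand, \eqref{key} gives
\[
\re H=\frac{y+2y\im G'+2xf'}{x^2+y^2}.
\]
We know that $0<f\le n_q$. The Schwarz--Pick lemma for functions with positive real part gives $|G'|\le n_q/y$. So the first two terms contribute at most $\pi n_q$ and $2\pi n_q^2/y$ to $\int f\re H\,dx$. The third contributes
\[
\int\frac{x\,(f^2)'}{x^2+y^2}\,dx=\int f^2\,\frac{x^2-y^2}{(x^2+y^2)^2}\,dx\le\frac{\pi n_q^2}y .
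\]
This proves \eqref{en}.

Taking $y=1$ and using $|\Phi_q|\ge1$ gives the bound on $J_q$. The integrand in \eqref{en} also equals $(|\Phi_q|^2)'e^{-2\la y}/(4\la)$. Restricting the integral to $(0,1/y)$ therefore gives $|\Phi_q(1/y)|^2\le1+4e^2(n_q/y+3n_q^2/y^2)$, and the last assertion follows.\epf

\begin{proposition}\label{rec}
If $U$ is recurrent, then $p=1$ on $\R\setminus\{0\}$ and $\limsup_{q\downarrow0}n_q=\infty$.
\end{proposition}
\pf We first show that
\begin{equation}\label{ratio}
\limsup_{q\downarrow0}n_q/M_q=\infty .
\end{equation}
Since $I<\infty$, we have $\kappa+\int u^2\Pi(du)>4$. By Fatou's lemma there is $K>4$ with $\re\psi(\mu)\ge K\mu^2/2$ for all small $\mu$. As $\re(q+\psi)^{-1}\le1/\re\psi$, it follows that
\[
|\Phi_q(\la)|\ge c\la^{4/K}M_q,\qquad0<\la\le1,
\]
with $c>0$ independent of $q$.

Suppose that $n_q\le CM_q$ for all small $q$. Then Lemma \ref{energy} gives $c\la^{4/K}M_q\le10+10C\la M_q$. Since $4/K<1$, fixing a small enough $\la$ shows that $M_q$ is bounded. Hence $n_q$ is bounded, and so is $J_q$, by Lemma \ref{energy} again. This contradicts \eqref{CF} and proves \eqref{ratio}.

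On $(0,1)$ we have $\la^2|\phi_q|\le2M_q/\kappa$. Together with \eqref{tail}, this gives for $q\le1$
\[
n_q\bigl(2-v_q(x)-v_q(-x)\bigr)=2\re\int_0^\infty(1-\cos\la x)\phi_q(\la)\,d\la\le C(1+x^2)M_q .
\]
Both assertions now follow from \eqref{ratio} and $M_q\ge1$.\epf

\begin{lemma}\label{trans}
If $U$ is transient, then $p<1$ on some open interval of $\R$. If $U$ is also symmetric, then $\phi_q\to\phi_0$ in $L^1(0,\infty)$ as $q\downarrow0$.
\end{lemma}
\pf By \eqref{CF}, $J_q$ and $M_q\le e^{2J_q}$ are bounded for $q\le1$. Next,
\[
\frac{\la^2}{|q+\psi(\la)|^2}\le\frac2\kappa\,\re\frac1{q+\psi(\la)} .
\]
So $\la/(q+\psi)$ is bounded in $L^2(0,1)$, and $\la/\psi\in L^2(0,1)$ by Fatou's lemma. In particular $\phi_0$ is well defined, and $\phi_q\to\phi_0$ pointwise.

The functions $\Phi_q'=2\la\Phi_q/(q+\psi)$ are bounded in $L^2(0,1)$ too. By Hardy's inequality, so are the functions $(\Phi_q-1)/\la$. Now write
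\[
n_q=J_q+\re\int_0^1\frac{\Phi_q-1}\la\cdot\frac\la{q+\psi}\,d\la+\re\int_1^\infty\phi_q\,d\la .
\]
The Cauchy--Schwarz inequality and \eqref{tail} show that $n_q\le C_1$ for $q\le1$.

On $(0,1)$ we have $|\phi_q|\le C/|\psi|$. Dominated convergence therefore gives
\[
n_q(1-v_q(x))\longrightarrow a(x):=\re\int_0^\infty(1-e^{i\la x})\phi_0(\la)\,d\la .
\]
The function $a$ is continuous and non-negative. It is not identically zero, because the distribution $a''$ is the Fourier transform of the Hermitian extension of $\la^2\phi_0/2$, which is non-zero. Since $1-p\ge a/C_1$, the first assertion follows.

If $U$ is symmetric, then $\psi$ is real, and $1/\psi\in L^1(0,1)$ by \eqref{CF}. The second assertion then follows by dominated convergence.\epf

\begin{proposition}\label{transreal}
Let $U$ be transient and $x>0$. Then $p(x)=1$ if and only if $U$ has no positive jumps and $U_t\to+\infty$.
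\end{proposition}
\pf Suppose that $U$ has positive jumps, and take $u_0>0$ in the support of $\Pi$. By Lemma \ref{support}, with positive probability $h$ spends positive time in $(0,u_0/2)$. So with positive probability it jumps into $(-\infty,0)$. By Lemma \ref{support} again, $h$ can reach every open interval before $\zeta$, and Lemma \ref{trans} gives $p(x)<1$.

Suppose now that $U$ has no positive jumps. Then $h$ stays positive until $\zeta$. The mean $\bE U_1\in[-\infty,\infty)$ exists, and it is non-zero by transience.

If $\bE U_1<0$, then $\sup_tU_t<\infty$ a.s. As $h_t\ge h_0-U_t$, we have $p<1$ on a half-line $(x',\infty)$. Hence $p(x)<1$ by Lemma \ref{support}.

If $\bE U_1>0$, consider the event $\{\zeta=\infty\}$. On it, $p(h_t)\to0$ by L\'evy's zero-one law. By \eqref{sand} and \eqref{pos}, $v_1$ is continuous and positive on $(0,\infty)$ and tends to $1$ at $0$. So $p\ge v_1$ is bounded below on bounded subsets of $(0,\infty)$, and therefore $h_t\to\infty$. But then \eqref{sde} gives $h_t/t\to-\bE U_1<0$, which is impossible. Hence $p(x)=1$.\epf

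\section{$\cH$-valued Bessel-type processes}

\subsection{The supercritical phase $I<\infty$}

\begin{proposition}\label{super}
Let $I<\infty$ and $z\in\bH$. Then $p(z)=1$ if $U$ is recurrent, and $p(z)<1$ if $U$ is transient.
\end{proposition}
\pf By Proposition \ref{sandwich},
\[
\mathcal P[v_q](z)-\frac y{2n_q}\le v_q(z)\le\mathcal P[v_q](z).
\]
Let $q\downarrow0$. In the recurrent case use the lower bound and Proposition \ref{rec}. In the transient case use the upper bound and Lemma \ref{trans}.\epf

\subsection{The critical value $\kappa=4$ with $I=\infty$}

\begin{proposition}\label{crit}
If $\kappa=4$ and $I=\infty$, then $p=0$ on $\cH\setminus\{0\}$.
\end{proposition}
\pf Let $w=\re(\bar c_1F_1)$. For $N>0$ let $\sigma=N\wedge\inf\{t:|U_t|>N\}$ and $\tau=\sigma\wedge\tau_\delta$. Before $\sigma$, we have $|\partial_tg_t(z)|\le2$ whenever $|g_t(z)|\ge N+1$. Hence $|g_t(z)|\le|z|+3N+1$ for $t\le\tau$. Integrating by parts, we see that
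\[
\int_0^\tau\frac{e^{-t}}{h_t}\,dt=\frac12\int_0^\tau e^{-t}\,dg_t(z)
\]
is bounded by a constant that does not depend on $\delta$.

By Lemma \ref{F}(3), $w$ is bounded below and is positive near $0$. So \eqref{dyn} with $q=1$ gives, for small $\delta$,
\[
P_z\{\tau_\delta\le\sigma\}\,\inf\{w(z'):z'\in\bH,\ |z'|\le2\delta\}\le C(z,N).
\]
The infimum tends to $\infty$ as $\delta\downarrow0$, and so $P_z\{\zeta\le\sigma\}=0$. Now let $N\to\infty$.\epf

\subsection{The subcritical phase $\kappa<4$}

Fix $\rho,\beta>0$ such that
\begin{equation}\label{rho}
\frac{2\rho^2}{1+\rho^2}>\frac{\kappa(1+\beta)}2,
\end{equation}
taking $\rho=1/4$ if $\kappa=0$. Define a double wedge and an event by
\[
W=\{z\in\cH\setminus\{0\}:|x|\ge2\rho y\},\qquad
E_r=\{\zeta<\infty,\ |x_t|<r\text{ for all }t<\zeta\}.
\]

\begin{lemma}\label{escape}
There are $r,c>0$ such that $P_z(E_r)\le1-c$ for all $z\in W$. If $\kappa>0$, this holds for all $z\in\cH\setminus\{0\}$.
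\end{lemma}
\pf \emph{1. A family of test functions.} For $\ell\ge0$ and $x>0$, put
\[
\omega_\ell(x)=(\ell^2+x^2)^{-\beta/2},\qquad D_\ell(x)=\beta(\ell^2+x^2)^{-1-\beta/2}.
\]
Then $\omega_\ell'=-xD_\ell$ and $|\omega_\ell''|\le(1+\beta)D_\ell$.

Let $T$ be the first time at which $|\Delta U_t|>|x_{t-}|/2$. By It\^o's formula, while $t<T$ and $h_t=x+iy$ with $0<x<1$, the drift of $\omega_\ell(x_t)1_{\{t<T\}}$ is at most
\begin{multline*}
\left(\frac{2x}{x^2+y^2}-b+\int_{x/2<|u|\le1}u\,\Pi(du)\right)\omega_\ell'(x)+\frac\kappa2\omega_\ell''(x)\\
+\int_{|u|\le x/2}\bigl(\omega_\ell(x-u)-\omega_\ell(x)+u\omega_\ell'(x)\bigr)\Pi(du).
\end{multline*}
If $x\ge\rho y$, this is at most $D_\ell(x)$ times
\[
-\frac{2\rho^2}{1+\rho^2}+\frac{\kappa(1+\beta)}2+|b|x+x\int_{x/2<|u|\le1}|u|\,\Pi(du)+C\int_{|u|\le x/2}u^2\,\Pi(du),
\]
with $C$ independent of $\ell$. The last three terms tend to $0$ with $x$. By \eqref{rho}, there are $r_0,c_0>0$ such that the drift is at most $-c_0D_\ell(x)$ whenever $x\ge\rho y$ and $0<x<r_0$.

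\medskip\noindent\emph{2. Starting points in $W$.} Let $r\le r_0$. By reflection, and because $P_z(E_r)=0$ when $|x|\ge r$, we may assume $0<x_0<r$. Put $S=\inf\{t:x_t\notin(x_0/2,r)\}$. For $t<S$ we have $x_t\ge\rho y_0\ge\rho y_t$. Hence
\begin{equation}\label{opt}
E_z[\omega_\ell(x_S);S<T]+c_0E_z\int_0^{S\wedge T}D_\ell(x_t)\,dt\le\omega_\ell(x_0).
\end{equation}
With $\ell=0$, this gives $P_z\{S<T,\ x_S\le x_0/2\}\le2^{-\beta}$. With $\ell>0$, it gives
\[
E_z\int_0^{S\wedge T}1_{\{x_t\le\ell\}}\,dt\le C(\ell\wedge r)^2 ,
\]
where we also used $x_t<r$. In particular $S\wedge T<\infty$ a.s. By the compensation formula,
\[
P_z\{T\le S\}=E_z\int_0^{S\wedge T}\Pi(|u|>x_t/2)\,dt\le C\int(2|u|\wedge r)^2\,\Pi(du).
\]
For small $r$, the right-hand side is at most $(1-2^{-\beta})/2$. So with probability at least $(1-2^{-\beta})/2$ we have $S<T$ and $x_S\ge r$, and then $E_r$ fails.

\medskip\noindent\emph{3. Other starting points, when $\kappa>0$.} Let $z\in\bH$ and $t_1=y^2/8$. On $[0,t_1]$ we have $y_t\ge y/\sqrt2$, so the drift of $x_t$ is at most $\sqrt2/y$ in absolute value. Hence $|x_{t_1}-x+U_{t_1}|\le y$. Conditioning on $U-\sqrt\kappa B$, we obtain
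\[
P_z\{h_{t_1}\in W\}\ge\bP\{|x-U_{t_1}|\ge(2\rho+1)y\}\ge\bP\{\sqrt\kappa B_1\ge\sqrt8(2\rho+1)\}>0 .
\]
The Markov property at $t_1$ completes the proof, with a smaller $c$.\epf

\begin{lemma}\label{cone}
If $\kappa>0$, the event $\{\zeta<\infty,\ h_{\zeta-}=0\}$ is $P_z$-null. If $\kappa=0$, then $P_z$-a.s.\ on this event, $|x_t|<y_t/2$ for all $t<\zeta$ close enough to $\zeta$.
\end{lemma}
\pf Let $W'=\cH\setminus\{0\}$ if $\kappa>0$, and $W'=W$ if $\kappa=0$. We must show that $h$ eventually stays outside $W'$. By the Markov property at rational times, it is enough to show this on the event $E=E_r\cap\{h_{\zeta-}=0\}$.

On $E$, the times $\tau_{1/n}$ are all smaller than $\zeta$, and $E\in\bigvee_n\mathcal F_{\tau_{1/n}}$. Let $\sigma_n=\zeta\wedge\inf\{t\ge\tau_{1/n}:h_t\in W'\}$. These times increase with $n$, so $P_z(E\mid\mathcal F_{\sigma_n})\to1_E$ a.s. By Lemma \ref{escape}, $P_z(E\mid\mathcal F_{\sigma_n})\le1-c$ on $\{\sigma_n<\zeta\}$. Hence a.s.\ on $E$ we have $\sigma_n=\zeta$ for large $n$.\epf

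\begin{proposition}\label{sub}
If $0<\kappa<4$, then $p=0$ on $\cH\setminus\{0\}$.
\end{proposition}
\pf By Lemma \ref{cone}, only direct jumps from real starting points remain. By the compensation formula,
\begin{equation}\label{direct}
P_x\{\text{direct jump}\}=E_x\int_0^\zeta\Pi(\{h_t\})\,dt .
\end{equation}
The continuous part of the quadratic variation of $h$ is $\kappa t$. By the occupation time formula for semimartingales \cite[Section IV.7]{Pro}, $h$ therefore spends zero time in the countable set of atoms of $\Pi$. So \eqref{direct} vanishes.\epf

\subsection{The boundary value $\kappa=0$}

We show that almost every point survives, and then that $h_t$ has a density.

\begin{lemma}\label{area}
If $\kappa=0$, then $p(z)=0$ for $m$-almost every $z\in\bH$.
\end{lemma}
\pf Fix a path of $U$ and $t_0>0$. Let $Z$ be the set of $z\in\bH$ such that $\zeta(z)\le t_0$ and $|x_t|<y_t/2$ for all $t$ close to $\zeta(z)$. By Lemma \ref{cone} and Fubini's theorem, it suffices to show that $m(Z)=0$.

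When $|x_t|<y_t/2$,
\[
\partial_t\log|g_t'(z)|=\frac{2(y_t^2-x_t^2)}{|h_t|^4}\ge-\frac35\,\partial_t\log y_t .
\]
So $|g_t'(z)|\to\infty$ as $t\uparrow\zeta(z)$, for each $z\in Z$.

Fix $N>0$. Let $Z_n$ be the set of $z$ such that, for some $t=k/n<t_0$, we have $t<\zeta(z)$ and
\[
|x_t|<y_t/2,\qquad y_t\le2/\sqrt n,\qquad|g_t'(z)|\ge N .
\]
The first two conditions place $h_t(z)$ in a triangle of area $2/n$. A change of variables gives $m(Z_n)\le2(t_0+1)/N^2$. Since $y_t^2\le4(\zeta-t)$, we have $Z\subseteq\liminf_nZ_n$. Apply Fatou's lemma and let $N\to\infty$.\epf

For real $z$, the next lemma is essentially the theorem of Nourdin and Simon \cite{NS}. In $\bH$ we move two jumps instead of one.

\begin{lemma}\label{density}
Let $\Pi(\R)=\infty$ and $t>0$. The law of $h_t$ on $\{t<\zeta\}$ is absolutely continuous with respect to length if $z$ is real, and with respect to area if $z\in\bH$.
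\end{lemma}
\pf Let $z\in\bH$. Fix a c\`adl\`ag path $V$ and $u_1,u_2\ne0$. Let $H(s_1,s_2)$ be the value of $h_t$ for the driver $V+u_11_{[s_1,\infty)}+u_21_{[s_2,\infty)}$. Suppose that $s_1<s_2<t<\zeta$, and that $V$ is continuous at $s_1$ and $s_2$.

Delaying the $j$th jump slightly replaces the velocity $2/h_{s_j}$ of $g$ by $2/h_{s_j-}$ for a short time. The flow then multiplies the resulting displacement by $g_t'(z)/g_{s_j}'(z)$. Thus $H$ is Lipschitz near $(s_1,s_2)$, and
\[
\frac{\partial H}{\partial s_j}=-\frac{2u_jg_t'(z)}{w_{s_j}},\qquad\text{where }w_s=h_{s-}h_sg_s'(z).
\]
The Jacobian of $H$ is non-zero exactly when $w_{s_2}/w_{s_1}\notin\R$.

Let $\mathcal N\subset\bH$ be a Borel null set. By the area formula, the pairs $(s_1,s_2)$ with non-zero Jacobian and $H(s_1,s_2)\in\mathcal N$ form a null set. Now apply the Mecke formula for pairs of points \cite[Theorem 4.4]{LP} to the jumps of $U$. It shows that a.s.\ on $\{t<\zeta,\ h_t\in\mathcal N\}$, there are no jump times $s_1<s_2<t$ with $w_{s_2}/w_{s_1}\notin\R$.

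But such jump times exist a.s.\ on $\{t<\zeta\}$. Indeed, jump times are dense. If $s_2\downarrow s_1$ through jump times, then $w_{s_2}/w_{s_1}\to h_{s_1}/h_{s_1-}$. This is a ratio of two distinct points of $\bH$ with equal imaginary parts, so it is not real. Hence $P_z\{t<\zeta,\ h_t\in\mathcal N\}=0$.

For real $z$ the same argument works with a single jump, since $\partial H/\partial s_1\ne0$.\epf

\begin{proposition}\label{zero}
If $\kappa=0$ and $\Pi(\R)=\infty$, then $p=0$ on $\cH\setminus\{0\}$.
\end{proposition}
\pf For real $z$, Lemma \ref{cone} leaves only direct jumps, and \eqref{direct} vanishes by Lemma \ref{density}. For $z\in\bH$ and $0<t<y^2/4$, we have $t<\zeta$. So $p(z)=E_z\,p(h_t)=0$ by Lemmas \ref{area} and \ref{density}.\epf

\begin{proposition}\label{linear}
Let $U_t=b_0t+C_t$, where $C$ is a compound Poisson process, possibly zero. Let $\Gamma$ be the set of points of $\bH$ swallowed by the driver $t\mapsto b_0t$. For $z\ne0$, we have $p(z)>0$ if and only if either $z\in\Gamma$, or $b_0\ne0$, $z=2/b_0$ and $\Pi(\{2/b_0\})>0$.
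\end{proposition}
\pf Between jumps, $\partial_th=2/h-b_0$. Sufficiency is then clear.

On $\R$, this flow never reaches $0$, and it is strictly monotone except at the fixed point $2/b_0$. From any other real point, the position after the next jump has an atomless law, so it a.s.\ avoids $0$ and $2/b_0$. Induction over the jumps settles the case of real $z$.

In $\bH$, the flow preserves $Q(z)=xy$ if $b_0=0$, and $Q(z)=b_0y+2\arg(2-b_0z)$ if $b_0\ne0$. Thus $\Gamma\subseteq\{Q=0\}$. By the same induction, it suffices to show that along any orbit, and for any $u\ne0$, the set $\{t:Q(h_t-u)=0\}$ is null.

If it is not null, analyticity makes $Q(h_t)-Q(h_t-u)$ constant along the whole orbit, including negative times. For $b_0=0$ this difference is $uy_t$, which is not constant. For $b_0\ne0$, constancy confines the orbit to a circle through $2/b_0$ and $2/b_0+u$. This is impossible, since on a bounded orbit $y_t$ would grow exponentially as $t\to-\infty$.\epf

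\subsection{Proofs of Theorems \ref{thm1} and \ref{thm2}}

If $I=\infty$, then $\kappa\le4$, and Theorem \ref{thm1}(i) follows from Propositions \ref{crit}, \ref{sub} and \ref{zero}. Part (ii) follows from Propositions \ref{rec} and \ref{super}. Part (iii) follows from \eqref{pos}, Proposition \ref{super}, and Proposition \ref{transreal} applied to $U$ and $-U$.

Formula \eqref{laplace} is the case $y=0$ of \eqref{sand}. The last assertion of Theorem \ref{thm2} follows from Lemma \ref{trans} on letting $q\downarrow0$.\qed

\section{The increasing cluster}

\noindent{\bf Proof of Corollary \ref{cor}}\ \ If $I=\infty$, then $p=0$ almost everywhere, by Theorem \ref{thm1} and Lemma \ref{area}. So (i) follows from Fubini's theorem.

Let $I<\infty$. Since $v_1(z)\to1$ as $z\to0$, we have
\begin{equation}\label{quick}
\lim_{z\to0}P_z\{\zeta\le t\}=1\qquad\text{for every }t>0 .
\end{equation}
So the expected fraction of a small half-disc around $0$ that is covered by $K_t$ tends to $1$. Hence $m(K_t)>0$ a.s.

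By Theorem \ref{thm1} and Fubini's theorem, the event $\{m(\bH\setminus K_\infty)>0\}$ has probability zero in the recurrent case, and positive probability in the transient case. For each $s$, the conformal map $g_s-U_s$ takes $\bH\setminus K_\infty$ onto the corresponding set for the driver $U_{s+\cdot}-U_s$. The event is therefore a tail event of the increments of $U$, and its probability is $0$ or $1$.\epf

\noindent{\bf Proof of Theorem \ref{thm3}}\ \ Here $\kappa(r)=4+c/\log(1/r)$ for $r<1/2$. So the integrand of $I$ is comparable to $r^{-1}(\log(1/r))^{-c/4}$ near $0$, and $I<\infty$ if and only if $c>4$. The case $c\le4$ follows from Corollary \ref{cor}.

Let $c>4$. Since $U$ is centred, it is recurrent, and each $z\in\bH$ is a.s.\ swallowed. As in the Brownian case \cite{RS}, we show that the conformal radius at $z$ stays bounded below.

Let $\theta=\arg z$ and $\chi(z)=(\sin\theta)^{1/2}=(y/|z|)^{1/2}$. For $\kappa=4$, the local part of $A$ annihilates $\theta$. Its value on $\chi$ is therefore
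\[
\frac{2\sin^2\theta}{|z|^2}\,\frac{d^2}{d\theta^2}(\sin\theta)^{1/2}\le-\frac{\chi(z)}{2|z|^2}.
\]
We have $|\partial_x^2\chi|\le C\chi/|z|^2$. So jumps with $|u|\le|z|/2$ contribute $o(1)\chi(z)/|z|^2$ as $z\to0$. By the symmetry of $\Pi$, the remaining jumps contribute at most
\[
y^{1/2}\int_{|u|>|z|/2}|x-u|^{-1/2}\,\Pi(du).
\]
This is also $o(1)\chi(z)/|z|^2$: substitute $u=|z|v$, and note that $|u|^3$ times the density of $\Pi$ is bounded and tends to $0$ with $u$. Hence $A\chi\le-\chi/(4|z|^2)$ on a half-disc around $0$.

Apply Dynkin's formula from a rational time until $\zeta$ or the next exit from this half-disc. Since $0\le\chi\le1$, the integral of $\chi(h_t)/|h_t|^2$ over this period has mean at most $4$. As $h_{\zeta-}=0$, we conclude that
\[
\int_0^\zeta\frac{y_t^2}{|h_t|^4}\,dt\le\int_0^\zeta\frac{\chi(h_t)}{|h_t|^2}\,dt<\infty\qquad P_z\text{-a.s.}
\]

Now $\partial_t\log(y_t/|g_t'(z)|)=-4y_t^2/|h_t|^4$, so $y_t/|g_t'(z)|$ is bounded below on $[0,\zeta)$. By Koebe's quarter theorem, there is an open disc $D$ centred at $z$ that lies in $\bH\setminus K_t$ for all $t<\zeta(z)$. The functions $\im g_t$ are positive and harmonic on $D$, and $\im g_t(z)\to0$ as $t\uparrow\zeta(z)$. By Harnack's inequality, $\im g_t\to0$ throughout $D$. So every point of $D$ is swallowed at time $\zeta(z)$.

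Finally, \eqref{quick} shows that a.s.\ $K_t$ contains a disc for every $t>0$. Two points of a disc are joined by many simple paths, so $K_t\cup\R$ is not a tree.\qed

\end{document}
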